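\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{{\mathbf A}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\QS}{{\mathbf Q}_\Sigma}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Gal}{\operatorname{Gal}}

\numberwithin{equation}{section}

\begin{document}

\title[Mazur's conjectures and models of the integers]{Topology of Diophantine Sets: \\
Mazur's Conjectures Do Not Exclude \\ a Model of the Integers}
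\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a field $K\subset\R$ in which the integers have a diophantine
model, and over which Mazur's conjectures hold in a very strong form: if the
$K$-points of a smooth variety are Zariski dense, then they are dense in its
real points, and simultaneously in its $p$-adic points for any finite set of
primes fixed in advance. So the implication proved by Cornelissen and Zahidi
over $\Q$ fails over general real fields. The set $\Z$ is not diophantine in
$K$, which answers a question of theirs in the negative.

The construction is unconditional. Assuming the weak Bombieri--Lang conjecture,
we show that $K$ can be taken to be algebraic over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent The diophantine sets over a subfield of $\R$ can be complicated in
two senses. They may be able to carry a copy of integer arithmetic, and their
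real closures may have infinitely many components. This paper is about the
relation between the two.

\begin{definition}
Let $K$ be a field or a subring of a field. A subset of $K^n$ is
\emph{diophantine} if it is a projection of the set of $K$-solutions of a
finite system of polynomial equations over $K$. A \emph{diophantine model of
$\Z$ in $K$} is an injection $a\mapsto d_a$ of $\Z$ into some $K^n$ whose image
is diophantine, and which carries the graphs of addition and multiplication to
diophantine sets.
\end{definition}

In the familiar examples, the two kinds of complexity occur together or not at
all.

\begin{example}\label{ex1}
(a) Over the field of real algebraic numbers, diophantine sets are
semi-algebraic. Their closures have finitely many components, and by Tarski's
theorem there is no diophantine model of $\Z$.

(b) Poonen \cite{Poo} found subrings $\Z[S^{-1}]$ of $\Q$, with $S$ a set of
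primes of density one, in which $\Z$ has a diophantine model. The same
construction produces an infinite discrete diophantine set.

(c) Mazur \cite{Maz92,Maz98} conjectured that the real closure of $V(\Q)$ has
finitely many components for every variety $V$ over $\Q$. Cornelissen and
Zahidi \cite[Theorem 3.6]{CZ} proved that this would rule out a diophantine
model of $\Z$ in $\Q$. Following OpenAI's work on Hilbert's tenth problem over
$\Q$ \cite{OAI1}, Bhargava and Burungale \cite{BB} have now shown that $\Z$ is
diophantine in $\Q$. So a model exists and the conjecture fails.
\end{example}

One might conclude that arithmetic always leaves a trace in the topology of
rational points. We show that it need not. There is a real field $K$ with a
diophantine model of $\Z$, hence with unsolvable Hilbert's tenth problem, over
which Zariski density of rational points implies real density. The closure of
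every diophantine set over $K$ is then semi-algebraic. In particular $\Z$ is
not diophantine in $K$. Whether this can happen in a ring with a diophantine
model of $\Z$ was asked in \cite[Example 3.2(c)]{CZ}.

Two ideas in the construction come from elsewhere. Johnson and Ye \cite{JY}
build fields by adding points to every variety that does not map to a fixed
curve $C$ of genus at least two. Fried and Koll\'ar \cite{FK}, and Miller,
Poonen, Schoutens and Shlapentokh \cite{MPSS}, encode graphs in fields by
adjoining roots and points of rigid curves. In our field $C$ has infinitely
many points, which carry the model. The main difficulty is therefore to prove
approximation for the varieties that \emph{do} map to $C$.

In section 2 we formulate the density property. Section 3 contains the
construction. In section 4 we make $K$ algebraic over $\Q$; this part, and only
this part, depends on the Bombieri--Lang conjecture. The last section treats
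the $p$-adic places. Our fields are made for the purpose, and we prove nothing
about the problems that remain open for classical fields, such as Mazur's
conjecture for surfaces over $\Q$ or Hilbert's tenth problem over
${\mathbf C}(t)$.

\section{Mazur's conjectures over other fields}

Fix a finite set $\Sigma$ of places of $\Q$ containing the real place, and put
$\QS=\prod_{v\in\Sigma}\Q_v$. A \emph{$\Sigma$-field} is a countable field
with a ring homomorphism to $\QS$. We view it as a subfield of $\R$ through the
real place, and we require extensions of $\Sigma$-fields to respect the
homomorphisms. A variety is a reduced separated scheme of finite type. If $X$
is a variety over a $\Sigma$-field $k$, then $X(k)$ is a subset of the
topological space $X(\QS)=\prod_v X(\Q_v)$.

\begin{remark}\label{baire}
If $X$ is smooth and integral, its proper closed subvarieties are nowhere dense
in each $X(\Q_v)$. By Baire's theorem, every non-empty open subset of $X(\QS)$
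contains a point all of whose components are generic over $k$. Such a point
makes the function field $k(X)$ into a $\Sigma$-field.
\end{remark}

\begin{definition}
A $\Sigma$-field $K$ has \emph{property} (M) if, for every smooth integral
$K$-variety $V$ in which $V(K)$ is Zariski dense, $V(K)$ is dense in $V(\QS)$.
\end{definition}

Mazur's original conjecture \cite{Maz92} predicted only that, for such $V$
over $\Q$, the closure of $V(\Q)$ is a union of components of $V(\R)$. It was
disproved in \cite{CSS}, and several weaker forms were proposed; see
\cite{Maz98} and \cite[\S5]{Pas}. Property (M) implies their analogues over
$K$:

\begin{observation}\label{obs}
Let $K$ have property \textup{(M)}. For every $K$-variety $V$, the closure of
$V(K)$ in $V(\R)$ has finitely many connected components. The closure in $\R^n$
of every diophantine subset of $K^n$ is semi-algebraic. Neither $\Z$ nor $\Q$
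is diophantine in $K$.
\end{observation}

\begin{proof}
By noetherian induction we can write
\begin{equation}\label{strata}
V(K)=V_1(K)\cup\dots\cup V_m(K),
\end{equation}
where each $V_i\subset V$ is locally closed, smooth and integral, with $V_i(K)$
Zariski dense in $V_i$. By (M), $V(K)$ has the same closure as
$\bigcup V_i(\R)$, a set with finitely many components. For affine $V$, a
projection of $V(K)$ has the same closure as the projection of
$\bigcup V_i(\R)$, which is semi-algebraic. So $\Z$ is not diophantine in $K$.
Since $\Z$ is diophantine in $\Q$ \cite[Theorem A]{BB}, neither is $\Q$.
\end{proof}

\section{Diophantine models of $\Z$ in fields with property (M)}

We first recall the argument of \cite{CZ}. Suppose that $(d_a)$ is a
diophantine model in $K\subset\R$, and that the closure of one of its
coordinate projections contains an interval. Inside it, choose a computable
sequence of open intervals with disjoint closures, converging to a point. If
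$(d_a)$ is a computable sequence of real vectors, as it is when $K=\Q$, then
the set of $a$ for which the projection of $d_a$ falls into one of these
intervals is recursively enumerable. By the theorem of Davis, Putnam, Robinson
and Matiyasevich \cite{Dav}, the corresponding set of $d_a$ is diophantine. Its
closure has infinitely many components. It is natural to ask whether
computability is more than a convenience here.

\begin{question}
Does Mazur's conjecture over a field $K\subset\R$ rule out a diophantine model
of $\Z$ in $K$?
\end{question}

The answer is negative, even for the strong form (M).

\begin{theorem}\label{main}
For every $\Sigma$ there is a $\Sigma$-field $K$ with property \textup{(M)} in
which $\Z$ has a diophantine model defined without parameters. Consequently
Hilbert's tenth problem over $K$ is unsolvable, Mazur's conjectures hold over
$K$, and $\Z$ is not diophantine in $K$.
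\end{theorem}

The proof takes up the rest of this section.

\subsection*{A curve and a function}
Fix a smooth plane quartic $C$ over $\Q$, with no non-trivial geometric
automorphism, such that $C(\Q)=\emptyset$ and $C(\Q_v)\neq\emptyset$ for
$v\in\Sigma$. Such a curve exists by weak approximation on the coefficients.
Indeed, smoothness and the absence of automorphisms hold on a dense Zariski
open set, having a smooth $\Q_v$-point is a non-empty open condition, and for a
prime $\ell\notin\Sigma$ the forms $\ell$-adically close to
$x^4+\ell y^4+\ell^2z^4$ have no zero. By Riemann--Hurwitz, the identity is the
only non-constant map from $C$ to itself.

Take a non-constant $x\in\Q(C)$ and a rational number $d$ that is a square in
no $\Q_v$ with $v\in\Sigma$, such that $\pm\sqrt d$ are not branch values of
$x$. Put $h=\lambda/(x^2-d)$ with $\lambda\in\Q^\times$. The function $h$ has
at least two geometric poles, all simple, and it is bounded on $C(\Q_v)$ for
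$v\in\Sigma$. Let $C^\circ$ be the affine curve obtained by removing the poles,
and put
$$ g(x_0,\dots,x_4)=1+\sum_{i=0}^4 2^i\,h(x_i). $$
We choose $\lambda$ so small at the places of $\Sigma$ that
\begin{equation}\label{local}
g \text{ takes only non-zero square values on } C(\Q_v)^5 \qquad (v\in\Sigma).
\end{equation}
We also arrange that none of $-1,-1/2,\dots,-1/31$ is a branch value of $h$.

\begin{lemma}\label{rigid}
Let $F$ be a countable field of characteristic zero.

\textup{(a)} Let $L$ and $F'$ be finitely generated regular extensions of $F$.
If $C(L)=C(F)$, then $C(\Frac(L\otimes_F F'))=C(F')$.

\textup{(b)} Let $\varphi\in F$ be transcendental over $\Q$, and let $X$ be the
double cover $y^2=h+\varphi$ of $C_F$. The projection is the only non-constant
map from $X$ to $C$.
\end{lemma}

\begin{proof}
An integral variety over an algebraically closed field of characteristic zero
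has only finitely many non-constant rational maps to $C$ \cite{KO}. These maps
are therefore defined over any algebraically closed field of definition of the
variety, since they have finite orbits under the automorphisms fixing that
field. In (a), a new point would thus be a non-constant rational map defined
over both $\bar F$ and $F'$, hence over $\bar F\cap F'=F$. This proves (a).

For (b), put $s=1/\varphi$. By the same remark, we may assume that a given
non-constant map $\psi\colon X\to C$ is defined over the fraction field of
$R=\bar\Q[[s^{1/m}]]$, with $m$ even. After rescaling $y$, the equation of $X$
is $y^2=1+sh$. Near a pole of $h$, with local parameter $z=1/h$, it reads
$(yz)^2=z(z+s)$. So the normalization of $C_R$ in $X$ has as its special fibre
two reduced copies $C_+$ and $C_-$ of $C$, crossing at the poles of $h$. Its
minimal desingularization $\mathcal X$ has a chain of rational curves at each
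crossing. As $C$ contains no rational curve, $\psi$ extends to a morphism
$\mathcal X\to C_R$ that contracts these chains.

On each of $C_+$ and $C_-$, the map $\psi$ is constant or the identity, and the
two restrictions agree at the poles of $h$. There are at least two poles, so
both are constant or both are the identity. They are not both constant, because
$\psi^*\omega_C$ has positive degree on the generic fibre. Now pull back
$\mathcal O(\Delta)$, where $\Delta\subset C\times C$ is the diagonal, by
$\psi$ and the projection. The resulting line bundle has degree $2\Delta^2=-8$
on the special fibre, hence also on $X$. So the image of $X$ lies in $\Delta$.
\end{proof}

\subsection*{Square roots}
Let $(u_n)_{n\in I}$ be a finite family in $C^\circ(k)$. A \emph{partial tuple}
in $I$ is a map $\sigma$ from a subset of $\{0,\dots,4\}$ to $I$. Put
$$ A_\sigma=1+\sum_{i\in\operatorname{dom}\sigma}2^i\,h(u_{\sigma(i)}). $$
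The family is in \emph{general position} if the following hold for all partial
tuples and all integers $1\le c,c'\le 31$: we have $A_\sigma\neq0$; the number
$-A_\sigma/c$ is not a branch value of $h$; and $c'A_\sigma\neq cA_{\sigma'}$
whenever $\sigma\ne\sigma'$. These are finitely many inequations. They imply
that the $u_n$ are distinct, and the empty family satisfies them.

Let $J$ be a finite set of variables, disjoint from $I$. For
$\tau\in(I\sqcup J)^5$, let $g_\tau$ be the function on $(C^\circ)^J$ obtained
from $g$ by inserting $u_n$ at an entry $n\in I$, and the $j$-th coordinate at
an entry $j\in J$. For $\tau\in I^5$ it is a constant.

\begin{lemma}\label{indep}
Let $(u_n)_{n\in I}$ be in general position. It remains so after adjoining the
generic points of $C$ given by the coordinates on $C^J$. The functions $g_\tau$
with $\tau\in(I\sqcup J)^5\setminus I^5$ are multiplicatively independent
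modulo squares in $\bar k(C^J)$.
\end{lemma}

\begin{proof}
For a partial tuple $\sigma$ in $I\sqcup J$, the function $A_\sigma$ is the
pull-back under $h^J\colon(C^\circ)^J\to\A^J$ of
$$ \ell_\sigma=A_{\sigma|I}+\sum_{j\in J}c_jX_j,\qquad
c_j=\sum_{\sigma(i)=j}2^i, $$
where $\sigma|I$ is the part of $\sigma$ with values in $I$. Suppose that
$\ell_\sigma=r\ell_{\sigma'}$ is non-constant. Then $r=c_j/c'_j$ for some $j$.
General position gives $\sigma|I=\sigma'|I$, so $r=1$. Hence $c_j=c'_j$ for all
$j$, and $\sigma=\sigma'$. Also, a non-constant $-A_\sigma/c$ is not a branch
value. This proves the first claim.

The finite map $h^J$ is \'etale outside the hyperplanes $X_j=\beta$ with $\beta$
a branch value. The hyperplanes $\ell_\tau=0$ are different from these and from
each other. So each $g_\tau$ has a simple zero along a prime divisor on which
none of the others vanishes.
\end{proof}

For $P\subset(I\sqcup J)^5\setminus I^5$, put
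$$ k(J,P)=k(C^J)\bigl(\sqrt{g_\tau}:\tau\in P\bigr). $$
This is the function field of a smooth variety $B(J,P)$, namely the
$(\Z/2)^P$-cover of the open subset of $(C^\circ)^J$ on which no $g_\tau$ with
$\tau\in(I\sqcup J)^5$ vanishes. By Lemma \ref{indep}, $k(J,P)$ is regular
over $k$. More generally, applying the lemma over $k(J,P)$ gives:
\begin{equation}\label{reg}
\text{if } J\subset J' \text{ and } P=P'\cap(I\sqcup J)^5,
\text{ then } k(J',P') \text{ is regular over } k(J,P).
\end{equation}
In this situation $B(J',P')\to B(J,P)$ is smooth. If $k$ is a $\Sigma$-field,
this map is surjective on $\QS$-points, by \eqref{local}.

\subsection*{Stages}
Let $\Omega$ consist of the integers together with symbols $w_{abc}$ for
$(a,b,c)\in\Z^3$, and put
$$ T=\{(w_{abc},\,a,\,b,\,c,\,ab+c):a,b,c\in\Z\}\subset\Omega^5. $$
For $N\ge 0$, let $I_N$ consist of the integers of absolute value less than
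$N$, and of those $w_{abc}$ for which $a,b,c$ and $ab+c$ are such integers.

\begin{definition}
A \emph{stage} of level $N$ is a finitely generated $\Sigma$-field $k$ with
points $u_n\in C^\circ(k)$, $n\in I_N$, such that:
\begin{itemize}
\item[(S1)] the $u_n$ are in general position;
\item[(S2)] $C(k)=\{u_n:n\in I_N\}$;
\item[(S3)] for $S\subset I_N^5$, the product $\prod_{\tau\in S}g_\tau$ is a
square in $k$ if and only if $S\subset T$.
\end{itemize}
A stage \emph{over} $k$ is a stage of higher level that extends $k$ and has the
same points $u_n$ for $n\in I_N$. For $N'>N$, put
$$ k\langle N'\rangle=k\bigl(I_{N'}\setminus I_N,\
(T\cap I_{N'}^5)\setminus I_N^5\bigr), $$
with the coordinates as new points $u_n$. A \emph{step} over $k$ is a
$\Sigma$-field $L\supset k$ which, as a field, is a finitely generated regular
extension of some $k\langle N'\rangle$ with $C(L)=C(k\langle N'\rangle)$.
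\end{definition}

The field $\Q$ is a stage of level $0$. Steps always exist: by Remark
\ref{baire} we can take $L=k\langle N+1\rangle$.

To control the algebraic extensions made along the way, we use the following
device. For a stage $k$ of level $N$ and a finite set $J$, put
$$ M_k(J)=k(C^J)\bigl(\sqrt{g_\tau}:\tau\in(I_N\sqcup J)^5\bigr). $$
A \emph{guard} for $k$ is a monic polynomial $f$, with coefficients in the ring
$k[(C^\circ)^J]$ for some $J$, that has no root in $M_k(J)$. Let $L$ be a stage
of level $N'$ over $k$, and let $\alpha$ be an injection of a possibly empty
subset $J_0\subset J$ into $I_{N'}\setminus I_N$. We write $f_\alpha$ for the
polynomial over $L[(C^\circ)^{J\setminus J_0}]$ obtained by setting the $j$-th
coordinate equal to $u_{\alpha(j)}$ for $j\in J_0$.

\begin{lemma}\label{step}
Every step $L$ over $k$ is a stage over $k$. If $f$ is a guard for $k$, then
every $f_\alpha$ is a guard for $L$.
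\end{lemma}

\begin{proof}
Condition (S1) follows from Lemma \ref{indep}.

For (S2), build $k\langle N'\rangle$ in the following order. First adjoin the
new points with integer indices, one at a time. Each adds only itself to the
points of $C$, because $C$ has no other non-constant self-map. Next, each new
symbol $w$ occurs in exactly one $\tau\in T$, and these $\tau$ make up
$(T\cap I_{N'}^5)\setminus I_N^5$. We have $g_\tau=h(u_w)+\varphi$, where
$\varphi$ is transcendental because one of the four integer entries of $\tau$
is new. By Lemma \ref{rigid}(b), adjoining $u_w$ and $\sqrt{g_\tau}$ adds only
the point $u_w$.

For (S3), suppose that $\prod_{\tau\in S}g_\tau$ is a square in $L$. By
regularity it is a square in $k\langle N'\rangle$. Kummer theory and Lemma
\ref{indep} show that $S\setminus I_N^5\subset T$, and that the product over
$S\cap I_N^5$ is a square in $k$. So $S\subset T$. The converse is clear.

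Finally, put $J'=(I_{N'}\setminus I_N)\sqcup(J\setminus J_0)$. The map $\alpha$
identifies $J$ with a subset of $J'$, and gives inclusions
$$ M_k(J)\subset M_k(J')\subset M_L(J\setminus J_0) $$
under which $f$ becomes $f_\alpha$. The first extension is regular by
\eqref{reg}, applied over $M_k(\emptyset)$. The second is a base change of the
regular extension $L/k\langle N'\rangle$. So $f_\alpha$ has no root in
$M_L(J\setminus J_0)$.
\end{proof}

\subsection*{The field $K$}
We build stages $\Q=k_0\subset k_1\subset\cdots$, each over the previous one,
and finite sets $\mathcal G_j$ of guards for $k_j$, starting from
$\mathcal G_0=\emptyset$. A \emph{task} is one of the following:
\begin{itemize}
\item a pair $(V,U)$, where $V$ is a variety over some $k_j$ and $U$ belongs to
a fixed countable basis of open sets of $V(\QS)$;
\item a monic polynomial over some $k_j[(C^\circ)^J]$.
\end{itemize}
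There are countably many tasks. At time $j$ we treat one that is defined over
$k_j$, in such a way that each task is treated infinitely often. If the task is
a polynomial which is a guard for $k_j$, we first add it to $\mathcal G_j$. We
then choose $k_{j+1}$ so that:
\begin{itemize}
\item[(i)] if the task is $(V,U)$, and some step $L$ over $k_j$ satisfies
$V(L)\cap U\neq\emptyset$, then $V(k_{j+1})\cap U\neq\emptyset$;
\item[(ii)] for all $f\in\mathcal G_j$, all the $f_\alpha$ are guards for
$k_{j+1}$.
\end{itemize}
We let $\mathcal G_{j+1}$ be the set of these $f_\alpha$. By Lemma \ref{step},
a suitable step satisfies (i) and (ii). Put $K=\bigcup k_j$.

In what follows we use only (i) and (ii), and not that $k_{j+1}$ is a step.
This will matter in section 4. Conditions (S2) and (S3) pass to $K$, with
$\Omega$ in place of $I_N$. For $\nu\colon J\to\Omega$ we write
$u_\nu=(u_{\nu(j)})_{j\in J}$. Every $K$-point of $C^J$ has this form.

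\begin{lemma}\label{covers}
Let $Y$ be an integral $K$-variety with Zariski dense $K$-points and a
dominant, generically finite morphism to $(C^\circ)^J$. Then
$K(Y)=K(C^J)(\sqrt{G_1},\dots,\sqrt{G_s})$, where each $G_i$ is a product of
distinct functions $g_\tau$ with $\tau\in(\Omega\sqcup J)^5$.
\end{lemma}

\begin{proof}
Choose a primitive element $\theta$ of $K(Y)/K(C^J)$ that is integral over
$K[(C^\circ)^J]$, and let $f$ be its minimal polynomial. If $f$ has a root in
$\bigcup_jM_{k_j}(J)$, the claim follows from Kummer theory.

Otherwise $f$ is a guard for every $k_j$ over which it is defined, so it is
added to some $\mathcal G_j$. Let $N$ be the level of $k_j$, and let
$\nu\colon J\to\Omega\setminus I_N$ be injective. By repeated use of (ii), the
polynomial obtained by evaluating the coefficients of $f$ at $u_\nu$ lies in
$\mathcal G_i$ for all large $i$. So it has no root in $K$. It follows that
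every $K$-point of $Y$ at which $\theta$ is defined lies over some $u_\nu$ with
$\nu$ non-injective or meeting $I_N$. These $u_\nu$ lie in a proper closed
subset of $C^J$, which contradicts the density of $Y(K)$.
\end{proof}

\begin{proposition}\label{propM}
The field $K$ has property \textup{(M)}.
\end{proposition}

\begin{proof}
Let $V$ be smooth and integral with $V(K)$ Zariski dense, and let
$U\subset V(\QS)$ be a non-empty basic open set. By (i), it is enough to find,
for every large $j$, a step $L$ over $k_j$ with $V(L)\cap U\ne\emptyset$.

Consider triples $(W,\rho,\pi)$ of the following kind:
\begin{itemize}
\item $W$ is a smooth integral $K$-variety of dimension $\dim V$, with $W(K)$
Zariski dense;
\item $\rho\colon W\to V$ is a morphism, and $\rho(W(\QS))$ is dense in
$V(\QS)$;
\item $\pi\colon W\to(C^\circ)^J$ is a dominant morphism, for some finite set
$J$.
\end{itemize}
One such triple has $W=V$ and $J=\emptyset$. Since $|J|\le\dim V$, we can fix a
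triple with $|J|$ maximal. We are free to replace $W$ by a dense open subset.

Let $F$ be the algebraic closure of $K(C^J)$ in $K(W)$. It is the function
field of a variety dominated by an open subset of $W$, so Lemma \ref{covers}
gives $F=K(C^J)(\sqrt{G_1},\dots,\sqrt{G_s})$. Shrink $W$ so that the
$\sqrt{G_i}$ are regular on it.

Let $j$ be large. Write $k=k_j$, let $N$ be its level, and put $I=I_N$. Then
$V$, $W$, $\rho$, $\pi$ and the $\sqrt{G_i}$ are defined over $k$, and the
tuples occurring in the $G_i$ lie in $(I\sqcup J)^5$. Let $W_0$ be the model of
$W$ over $k$, shrunk so that no $g_\tau$ with $\tau\in(I\sqcup J)^5$ vanishes on
it, and put $F_0=k(C^J)(\sqrt{G_1},\dots,\sqrt{G_s})$. The extension
$k(W_0)/F_0$ is regular, because its base change $K(W)/F$ is.

For $z\in W_0(K)$, write $\pi(z)=u_\nu$. Outside a proper closed subset, $\nu$
is injective and avoids $I$. We then extend $\nu$ by the identity on $I$, and
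define the \emph{type} of $\nu$ to be
$$ \{\tau\in(I\sqcup J)^5\setminus I^5:\ \nu(\tau)\in T\}. $$
There are finitely many types. So for some $P$, the points $z$ with $\nu$ of
type $P$ form a Zariski dense set $Z\subset W_0(K)$. At such a point each
$G_i(u_\nu)$ is a square in $K$. By (S3), every tuple occurring in $G_i$ lies
in $P$ or in $T\cap I^5$. Hence each $G_i$ is a square in $k(J,P)$.

Let $W'$ be a connected component of $W_0\times_{C^J}B(J,P)$. It is a finite
\'etale cover of $W_0$. Its function field is a compositum of $k(W_0)$ and
$k(J,P)$, in which $F_0\subset k(J,P)$. Since $k(W_0)/F_0$ is regular, $k(W')$
is regular over $k(J,P)$, and hence over $k$. The fibres of $W'\to W_0$ over
points of $Z$ consist of $K$-points. By \eqref{local}, its fibres over
$\Q_v$-points consist of $\Q_v$-points. So $W'_K$, with the induced maps to $V$
and $(C^\circ)^J$, is again a triple.

We claim that
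\begin{equation}\label{free}
C(k(W'))=C(k(J,P)).
\end{equation}
Any further point would be transcendental over $k(J,P)$, by regularity. It
would give a dominant rational map from $W'_K$ to $C^J\times C$, contradicting
the maximality of $|J|$.

Now choose one $\nu$ of type $P$, and $N'>N$ with $\nu(J)\subset I_{N'}$. Put
$J'=I_{N'}\setminus I$ and $P'=(T\cap I_{N'}^5)\setminus I^5$, so that
$k\langle N'\rangle=k(J',P')$. Use $\nu$ to identify $J$ with a subset of $J'$.
By the definition of type, $P=P'\cap(I\sqcup J)^5$. Put
$$ X=W'\times_{B(J,P)}B(J',P'). $$
By \eqref{reg} and the sentences following it, $X$ is smooth and integral, and
$X(\QS)\to W'(\QS)$ is surjective. The field $L=k(X)$ is regular over
$k\langle N'\rangle$. By \eqref{reg}, \eqref{free} and Lemma \ref{rigid}(a), we
have $C(L)=C(k\langle N'\rangle)$.

The preimage of $U$ in $X(\QS)$ is open and non-empty. By Remark \ref{baire},
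it contains a point that makes $L$ a $\Sigma$-field. Then $L$ is a step over
$k$, and the point of $V(L)$ given by $X\to V$ lies in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to define the model. Embed $C^\circ$ in an affine space over $\Q$.
For $x_1,\dots,x_4\in C^\circ(K)$, let $R(x_1,x_2,x_3,x_4)$ be the diophantine
relation
$$ (\exists x_0\in C^\circ(K))\ (\exists y\in K)\quad
y^2=g(x_0,x_1,x_2,x_3,x_4). $$
By (S2) and (S3), it holds exactly for the tuples $(u_a,u_b,u_c,u_{ab+c})$ with
$a,b,c\in\Z$. Its first projection is $\{u_a:a\in\Z\}$. The point $u_0$ is the
only solution of $R(x,x,x,x)$, and $u_1$ is the only solution of
$R(x,x,u_0,x)$ other than $u_0$. Multiplication is given by $R(x,y,u_0,z)$, and
addition by $R(u_1,x,y,z)$. Inequations between points are diophantine over a
real field. So $a\mapsto u_a$ is a diophantine model of $\Z$, defined without
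parameters. The remaining assertions follow from \cite{Dav}, Proposition
\ref{propM} and Observation \ref{obs}.
\end{proof}

\section{Algebraic fields}

The field constructed above has infinite transcendence degree. To stay inside
$\bar\Q$, we must be able to specialize a step to a number field without
creating points on $C$. For this we assume the following.

\begin{conjecture}[weak Bombieri--Lang]\label{BL}
On a positive-dimensional variety of general type over a finitely generated
field of characteristic zero, the rational points are not Zariski dense.
\end{conjecture}

A proof of the Bombieri--Lang conjecture has very recently been announced
\cite{OAI2}. We have not checked it, and we keep \ref{BL} as a hypothesis. We
use it only through the following result.

\begin{theorem}[{Bresciani \cite[Theorem A]{Bre}}]\label{bre}
Assume \ref{BL}. Let $F$ be finitely generated over $\Q$, and let $Z\to\PP^1$
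be a morphism of schemes of finite type over $F$ with no rational section. If
every subvariety of the geometric generic fibre is of general type, then
$Z(F)\to\PP^1(F)$ is not surjective.
\end{theorem}

Points count here as varieties of general type.

\begin{remark}\label{approx}
If $F$ is also a $\Sigma$-field, then every non-empty open
$U_0\subset\PP^1(\QS)$ contains a point of $\PP^1(F)$ outside the image of
$Z(F)$. Indeed, by compactness and weak approximation, finitely many translates
$\gamma_iU_0$ with $\gamma_i\in\mathrm{PGL}_2(\Q)$ cover $\PP^1(\QS)$. Apply
Theorem \ref{bre} to the disjoint union of the composites of $Z\to\PP^1$ with
the $\gamma_i$.
\end{remark}

\begin{theorem}\label{alg}
Assume \ref{BL}. Then the field $K$ in Theorem \ref{main} can be taken to be
algebraic over $\Q$.
\end{theorem}

\begin{proof}
We show that the construction can be carried out with every $k_j$ a number
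field. Let $k=k_j$ be one. We know that there is a stage $L$ over $k$, of some
level $N'$, that satisfies (i) and (ii) in the role of $k_{j+1}$. If $L$ is not
a number field, we will find another such stage of smaller transcendence
degree.

Write $L$ as a finite extension of $F(t)$, where $F\supset k$ is finitely
generated and $t$ is transcendental over $F$. Put $L^\sharp=M_L(\emptyset)$.
Each of the finitely many guards $f_\alpha$ in (ii), with set of variables
$J_1$, defines a finite cover of the geometrically integral variety
$$ B\bigl(J_1,\ (I_{N'}\sqcup J_1)^5\setminus I_{N'}^5\bigr) $$
over $L$. Let $L''$ be a finite Galois extension of $F(t)$ that contains
$L^\sharp$, and over which all geometric irreducible components of these covers
are defined. That $f_\alpha$ is a guard means that no component of degree one
is stable under $\Gal(L''/L^\sharp)$.

Choose a dense open $\Lambda\subset\A^1_F$ and connected finite \'etale covers
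$X''\to X\to\Lambda$ with function fields $L''$ and $L$. Shrink $\Lambda$ so
that the following hold.
\begin{itemize}
\item The points $u_n$ extend to morphisms $X\to C^\circ$, and (S1) holds at
every point of $X$.
\item If (i) requires a point of $V(L)\cap U$, the chosen point extends to a
morphism $X\to V$.
\item At every point of $X''$, the geometric components of the above covers
specialize to the geometric components of the specialized covers, with the same
degrees. This is possible by the Bertini--Noether theorem \cite[\S9.7]{EGA}.
\end{itemize}
Call $a\in\Lambda(F)$ \emph{inert} if the fibre $X''_a$ is connected. Then
$X_a$ is the spectrum of a field $L_a\supset F$, and specialization preserves
the Galois groups of all subextensions of $L''/F(t)$. So $L_a$, with the
specialized points $u_n$, satisfies (S1) and (S3), and the specialized
$f_\alpha$ have no roots in the fields $M_{L_a}(J_1)$.

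For (S2), let $\mathcal R\to\Lambda$ be the Weil restriction of $C\times X$
along $X\to\Lambda$. For inert $a$ we have $\mathcal R_a(F)=C(L_a)$. The
rational sections of $\mathcal R$ are the elements of $C(L)$, that is, the
$u_n$. Let $\mathcal R^\circ$ be the complement of their images. Let $Z$ be the
disjoint union of $\mathcal R^\circ$ and the quotients $X''/H$, for all proper
subgroups $H$ of $\Gal(L''/F(t))$. Then $Z\to\Lambda$ has no rational section.

The geometric generic fibre of $\mathcal R$ is a power of $C$. It embeds in an
abelian variety and contains no translate of a non-zero abelian subvariety, so
all its subvarieties are of general type \cite[\S10]{Uen}. Hence Remark
\ref{approx} applies to $Z$.

The $\Sigma$-structure on $L$ gives a point of $X(\QS)$. If (i) requires a
point of $U$, take a neighbourhood of this point that maps into $U$; otherwise
take all of $X(\QS)$. Its image $U_0$ in $\Lambda(\QS)$ is open. Choose
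$a\in U_0\cap\Lambda(F)$ with $Z_a(F)=\emptyset$. Since no $X''/H$ has an
$F$-point over $a$, the point $a$ is inert. Since
$\mathcal R^\circ_a(F)=\emptyset$, the field $L_a$ satisfies (S2). A point of
$X_a(\QS)$ in the chosen neighbourhood makes $L_a$ a $\Sigma$-field, with
$V(L_a)\cap U\ne\emptyset$ if this is required.

So $L_a$ is a stage over $k$ satisfying (i) and (ii). Its transcendence degree
is that of $F$, which is one less than that of $L$.
\end{proof}

\begin{remark}
The field in Theorem \ref{alg} is necessarily not a recursively enumerable
subset of the real algebraic numbers. Otherwise the sequence $(u_a)$ would be
computable, and the argument of Cornelissen and Zahidi recalled in section 3
would contradict Observation \ref{obs}.
\end{remark}

\section{Non-archimedean aspects}

Mazur \cite[II.2]{Maz98} also proposed a form of his conjecture that makes
sense at every place. Let $V$ be a variety over a $\Sigma$-field $K$, and let
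$v\in\Sigma$. For $x\in V(\Q_v)$, let $W(x)$ be the intersection of the Zariski
closures of the sets $V(K)\cap U$, as $U$ runs over the neighbourhoods of $x$.
He asks whether there are only finitely many subvarieties $W(x)$.

Over a rational function field with finite constant field the answer is
negative \cite[Theorem 4.2]{CZ}, and the infinite discrete set responsible for
this is the one that carries the diophantine model in \cite[Theorem 4.3]{CZ}.
Diophantine models and infinite $p$-adically discrete diophantine sets also
appear together in large subrings of number fields \cite{PS}. In our fields
they do not.

\begin{theorem}
Let $K$ be as in Theorem \ref{main} or Theorem \ref{alg}, and let $v\in\Sigma$.
For every $K$-variety $V$, the set $\{W(x):x\in V(\Q_v)\}$ is finite. No
infinite diophantine subset of $K^n$ is $v$-adically discrete.
\end{theorem}

\begin{proof}
Decompose $V(K)$ as in \eqref{strata}. If an open set $U$ meets $V_i(\Q_v)$,
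then by (M) the set $V_i(K)\cap U$ is dense in a non-empty open subset of
$V_i(\Q_v)$, and so it is Zariski dense in $V_i$. Hence $W(x)$ is the union of
the Zariski closures of those $V_i$ for which $x$ lies in the closure of
$V_i(\Q_v)$. There are at most $2^m$ such unions.

If a projection of $V(K)$ is infinite, then this projection is non-constant on
some $V_i$. It is then constant on no non-empty open subset of $V_i(\Q_v)$. By
(M), the image of $V_i(K)$ has no isolated point.
\end{proof}

The finiteness of $\Sigma$ was used in \eqref{local}, which has no analogue for
all primes at once. We are therefore left with the following problem.

\begin{question}
Is there a field with a diophantine model of $\Z$, embedded in $\R$ and in
every $\Q_p$, that has property (M) for every finite set of places?
\end{question}

\end{document}
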